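\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rt}{\rtimes}
\newcommand{\hf}{\tfrac12}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}

\title{Degenerate principal series through leading terms of Jacquet modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_n$ be a split symplectic, odd special orthogonal or odd general spin
group over a non-archimedean local field whose characteristic is not two. Kim,
Liu and Mati\'c found the Langlands data of all composition factors of the
degenerate principal series of $G_n$. We give a short proof of their theorem.
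It uses neither the classification of discrete series nor the composition
series of generalized principal series.
\end{abstract}

\section{Introduction}

Fix a non-archimedean local field $F$ with $\operatorname{char}F\ne2$, and write
$G_n$ for $Sp(2n,F)$, $SO(2n+1,F)$ or $GSpin(2n+1,F)$. Our purpose is to give a
direct proof of the theorem of Kim, Liu and Mati\'c \cite{KLM} on the degenerate
principal series of these groups. That theorem completed work of Gustafson
\cite{Gu}, Kudla and Rallis \cite{KR}, and Jantzen \cite{J96}.

Let $\sigma$ be an irreducible unitary cuspidal representation of some $G_m$, and
let $\rho,\rho_0$ be such representations of general linear groups. Put
$\nu=|\det|$. The setting is that of \cite{KLM}: for real $t$, the representation
$\nu^t\rho_0\rt\sigma$ reduces exactly when $\rho_0$ is self-contragredient and
$t=\pm\beta$, where $\beta\in\frac12\mathbb Z_{\ge0}$ depends on $\rho_0$ and
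$\sigma$. We suppose that $\rho$ is self-contragredient, with reducibility point
$\alpha>0$. For $x\in\alpha+\mathbb Z_{\ge0}$, let $\zeta(\rho,x;\sigma)$ be the
Langlands subrepresentation of
$\nu^{-x}\rho\times\dots\times\nu^{-\alpha}\rho\rt\sigma$. The degenerate
principal series are the representations
\begin{equation}\label{dps}
\zeta([\nu^{-b}\rho_0,\nu^{-a}\rho_0])\rt\zeta(\rho,x;\sigma),
\qquad b-a\in\mathbb Z_{\ge0},
\end{equation}
where the first factor is a Zelevinsky segment representation. Replacing that
factor by its contragredient does not change the composition factors, so we
assume $-a\le b$.

\begin{theorem}[\cite{KLM}]\label{main}
The representation \eqref{dps} is multiplicity free and has length at most four.
Its reducibility and the Langlands data of its composition factors are given by
Lemma~\ref{reduce} and Propositions~\ref{zero}, \ref{large} and~\ref{small}.
\end{theorem}

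Jantzen \cite{J96} treated the reducibility points $0,\frac12,1$ by the Jacquet
module method of Tadi\'c. The proof in \cite{KLM} starts from Mui\'c's composition
series of generalized principal series \cite{Mu}, which rests on the
classification of discrete series \cite{MT,KM}. It then computes the Aubert dual
of each factor, case by case. For symplectic and odd orthogonal groups in
characteristic zero, this last step can now be done with the algorithms of Atobe
and M\'inguez \cite{AM} or of Lanard and M\'inguez \cite{LM}. That route still
needs \cite{Mu}, and it also uses Arthur's parametrization.

We return to the Jacquet module method. The Jacquet module of $GL$-type of
\eqref{dps} is a sum of products of three segment representations, so the Bruhat
order of $S_3$ describes its constituents. Every composition factor has a
\emph{leading} constituent, which displays its Langlands data, and at most six
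constituents can be leading. To find which factors occur, we compare the three
series obtained by permuting $b$, $-a$ and $x$. The multiplicities then satisfy a
triangular system, which positivity and one bound coming from unitarity solve.

Several ingredients are borrowed. Comparing induced representations through
their Jacquet modules is Tadi\'c's technique \cite{T98}. Langlands data are read
from extremal terms of Jacquet modules in \cite{J00,BJ}, and Lemma~\ref{lead} is
a variant of this. For classical groups, Lemma~\ref{single} goes back to
\cite{Treg}, and Lemma~\ref{reduce}(i) is a special case of \cite{J97}.
Lemma~\ref{moves} collects known facts in corank two and three; see \cite{T98} for
part~(iii). Lemma~\ref{three} is also known, and our proof uses derivatives in the
sense of Jantzen and M\'inguez (see \cite[Section~2]{LT}). We prove all these
lemmas here.

Section~2 contains the notation and the tools. Section~3 treats the case where
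$\beta=0$ or $a-\beta\notin\mathbb Z$. The remaining series are handled in
Section~4 for $a\ge1$ and in Section~5 for $a\le\frac12$. Up to that point $G_n$
is symplectic or orthogonal. Section~6 explains why the same proof applies to odd
$GSpin$ groups.

\section{Preliminaries}

Representations are smooth and of finite length, and ``factor'' means
composition factor. Sums and inequalities of representations are taken in
Grothendieck groups. We write $\times$ and $\rt$ for normalized parabolic
induction. We write $\mu^*(\pi)$ for the sum of the Jacquet modules of $\pi$ with
respect to the Levi subgroups $GL(k,F)\times G_{n-k}$, $0\le k\le n$. Tadi\'c's
formula \cite{T95} states that
\begin{equation}\label{tadic}
\mu^*(\theta\rt\pi)=\sum\theta_1\times\widetilde{\theta_3}\times\theta'
\otimes\theta_2\rt\pi'.
\end{equation}
Here $\theta_1\otimes\theta_2\otimes\theta_3$ runs over the constituents of the
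Jacquet modules of $\theta$ with three (possibly empty) blocks, and
$\theta'\otimes\pi'$ runs over those of $\mu^*(\pi)$.

All our representations $\pi$ of $G_n$ have partial cuspidal support $\sigma$.
Let $s(\pi)\otimes\sigma$ be the part of $\mu^*(\pi)$ whose second component is
$\sigma$. The irreducible constituents of $s(\pi)$ are the \emph{terms} of $\pi$.
A \emph{word} of $\pi$ is a sequence $(\xi_1,\dots,\xi_k)$ of cuspidal
representations, its \emph{letters}, such that
$\xi_1\otimes\dots\otimes\xi_k\otimes\sigma$ occurs in a Jacquet module of $\pi$.
Words are counted with multiplicity, and are defined in the same way for general
linear groups. We abbreviate the letter $\nu^y\rho$ to $y$. The following rules
come from the geometric lemma, transitivity of Jacquet modules and Frobenius
reciprocity.
\begin{itemize}
\item[(W1)] The words of $\theta\times\theta'$ are the shuffles of words of
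$\theta$ and $\theta'$. Those of $\theta\rt\pi$ are the shuffles of
$(\xi_1,\dots,\xi_i)$, $(\widetilde\xi_k,\dots,\widetilde\xi_{i+1})$ and a word of
$\pi$, where $(\xi_1,\dots,\xi_k)$ is a word of $\theta$ and $0\le i\le k$.
\item[(W2)] A word of $\pi$ remains a word of $\pi$ if we swap adjacent letters
$\xi,\xi'$ with $\xi'\not\cong\nu^{\pm1}\xi$. The same holds if we replace the
last letter $\xi$ by $\widetilde\xi$, provided $\xi\rt\sigma$ is irreducible.
\item[(W3)] An irreducible $\pi$ with the word $(\xi_1,\dots,\xi_k)$ embeds in
$\xi_1\times\dots\times\xi_k\rt\sigma$.
\end{itemize}

For a segment $[u,v]$, let $\zeta[u,v]$ and $\delta[u,v]$ be the irreducible
representations whose only words are $(u,u+1,\dots,v)$ and $(v,v-1,\dots,u)$,
respectively. We put $\zeta[u,u-1]=1$, and $\zeta[u,v]=0$ for $v<u-1$. The segment
$[u,v]$ \emph{precedes} $[u',v']$ if $u<u'\le v+1$ and $v<v'$, and the two are then
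called \emph{linked}. We use the following standard results.

\emph{General linear groups} \cite[4.2, 6.1, 7.1]{Z}. Order a multisegment
$\fm=\sum\Delta_i$ so that no segment precedes a later one. Then
$\prod\zeta(\Delta_i)$ has a unique irreducible subrepresentation $Z(\fm)$, which
occurs once. The factors of this product are exactly the $Z(\fm')$ with $\fm'$
obtained from $\fm$ by repeatedly exchanging the ends of two linked segments. In
the reverse order, $\prod\delta(\Delta_i)$ has a unique irreducible
subrepresentation $L(\fm)$. In both cases, concatenating the words of the
segments gives a word of the subrepresentation.

The multisegment $\fm^t$ with $Z(\fm)=L(\fm^t)$ is computed as follows \cite{MW}.
Choose a shortest segment with the largest end $y$, then a shortest segment with
end $y-1$ that precedes it, and so on as long as possible. If $k$ segments were
chosen, record $[y-k+1,y]$, delete their ends, and repeat.

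\emph{Langlands classification.} An irreducible representation of $G_n$ is the
unique irreducible subrepresentation $L(\fn;\tau)$ of $L(\fn)\rt\tau$, for a unique
irreducible tempered $\tau$ and a unique $\fn$ whose segments have negative
centres.

\emph{Casselman's criterion} \cite[III.1, III.2]{W}. An irreducible representation
with letters $\nu^y\rho$ is tempered (square-integrable) if and only if every
non-empty prefix of every word has non-negative (positive) sum. For any reductive
group, a representation with a central character whose factors are essentially
square-integrable is semisimple.

\emph{Aubert involution} \cite{Au}. Up to sign, the involution
$\pi\mapsto\widehat\pi$ preserves irreducibility and commutes with induction. It
exchanges $\zeta[u,v]$ and $\delta[u,v]$. On the words of a representation of
$G_n$, it replaces every letter by its contragredient.

\begin{lemma}\label{single}
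Let $\theta$ be $\zeta[u,v]$ or $\delta[u,v]$ with $v<0$, and suppose that its word
$w$ ends in $-\alpha$. Then exactly one irreducible representation of $G_n$ has the
word $w$. It has $w$ once and has no other word.
\end{lemma}

\begin{proof}
The word $w=(y_1,\dots,y_k)$ occurs once in
$\nu^{y_1}\rho\times\dots\times\nu^{y_k}\rho\rt\sigma$, which gives the first
claim. The representation in question is therefore a factor both of
$\theta\rt\sigma$ and of
$\nu^{y_1}\rho\times\dots\times\nu^{y_{k-1}}\rho\rt\zeta(\rho,\alpha;\sigma)$.
Since $\nu^{-\alpha}\rho\rt\sigma$ reduces, $(-\alpha)$ is the only word of
$\zeta(\rho,\alpha;\sigma)$. So every word of the second representation contains
$-\alpha$. The only such word of $\theta\rt\sigma$ is $w$.
\end{proof}

In particular, $(-x,\dots,-\alpha)$ is the only word of $\zeta(\rho,x;\sigma)$.

\begin{lemma}\label{reduce}
Put $I_0=\zeta([\nu^{-b}\rho_0,\nu^{-a}\rho_0])\rt\sigma$.
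\begin{itemize}
\item[(i)] Suppose that $\rho_0\not\cong\rho$ or $a-\alpha\notin\mathbb Z$. The
factors of \eqref{dps} are obtained from those of $I_0$, with the same
multiplicities, by adding $\nu^{-x}\rho,\dots,\nu^{-\alpha}\rho$ to the Langlands
data.
\item[(ii)] If $\rho_0\not\cong\widetilde{\rho_0}$ or $2a\notin\mathbb Z$, then
$I_0$ is irreducible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\theta=\zeta[-x,-\alpha]$. In each Jacquet module, consider the direct
summand whose first component has the cuspidal support of $\theta$. For
\eqref{dps} it equals $\theta\otimes I_0$. For every factor $\pi$ it is non-zero,
by (W2). Taking an irreducible quotient, we get
$\pi\hookrightarrow\theta\rt\pi_0$ for a factor $\pi_0$ of $I_0$. By \eqref{tadic},
the summand for $\theta\rt\pi_0$, and hence for $\pi$, is just
$\theta\otimes\pi_0$. So $\pi\mapsto\pi_0$ matches the factors with their
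multiplicities. Finally, $\theta\rt\pi_0$ embeds in the induced representation
attached to the enlarged Langlands data.

(ii) Let $(\xi_1,\dots,\xi_k)$ be the word of the segment representation. In a
shuffle as in (W1), rule (W2) lets us move $\widetilde\xi_{i+1}$ to the end and
replace it by $\xi_{i+1}$. So every factor has the word $(\xi_1,\dots,\xi_k)$,
which occurs once in $I_0$.
\end{proof}

Put $c=-a$ and $\zeta(\rho,\alpha-1;\sigma)=\sigma$. By Lemma~\ref{reduce}, it
remains to decompose
\[
I=I(b,c,x)=\zeta[-b,c]\rt\zeta(\rho,x;\sigma),\qquad 2b\in\mathbb Z,
\]
where now $x=\alpha-1$ is allowed. This value covers $I_0$, once $(\rho_0,\beta)$
is renamed $(\rho,\alpha)$. There are two situations:
\begin{itemize}
\item[(I)] $\alpha>0$, $b-\alpha\in\mathbb Z$ and $x\ge\alpha-1$;
\item[(II)] $x=\alpha-1$, and either $\alpha=0$ or $b-\alpha\notin\mathbb Z$.
\end{itemize}
We set $I(b,c,x)=0$ if $b+c<-1$ or $x<\alpha-1$, and note that
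$I(b,c,x)=I(c,b,x)$. Formula \eqref{tadic} and Lemma~\ref{single} give
\begin{align}
\mu^*(I)&=\sum_{b',c',x'}\zeta[-b,-b'-1]\times\zeta[-c,-c'-1]\times
\zeta[-x,-x'-1]\otimes I(b',c',x'),\label{mu}\\
s(I)&=\sum_{j\in b+\mathbb Z}\zeta[-b,-j-1]\times\zeta[-c,j]\times
\zeta[-x,-\alpha].\label{sI}
\end{align}

We first decompose the products in \eqref{sI}. Take $f_1\le f_2\le f_3$ and
$e_1\ge e_2\ge e_3$, all congruent modulo $\mathbb Z$. For a permutation
$\lambda=\lambda_1\lambda_2\lambda_3$, put
\[
M(\lambda)=\prod_i\zeta[f_i,e_{\lambda_i}],\qquad
Z(\lambda)=Z\Bigl(\sum_i[f_i,e_{\lambda_i}]\Bigr).
\]
Call $\lambda$ \emph{admissible} if $f_i\le e_{\lambda_i}+1$ for all $i$, and if
$f_i<f_k$ and $e_{\lambda_i}<e_{\lambda_k}$ whenever $i<k$ and
$\lambda_i>\lambda_k$. Each multisegment with these starts and ends, empty
segments being allowed, comes from exactly one admissible $\lambda$. The Bruhat
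order is $123<\{132,213\}<\{231,312\}<321$. We also write
\[
\fd_2(u,v)=\sum_{y=u}^{v}[y-1,y],\qquad \fd_3(u,v)=\sum_{y=u}^{v}[y-2,y],
\]
both sums being $0$ if $u>v$.

\begin{lemma}\label{three}
We have $M(\lambda)=\sum Z(\lambda')$, summed over the admissible
$\lambda'\le\lambda$. For admissible $\lambda$, the segments with more than one
letter in the Langlands multisegment of $Z(\lambda)$ are as follows.
\[
\begin{array}{c|l}
123&\text{none}\\
132&\fd_2(f_3,e_3+1)\\
213&\fd_2(f_2,e_2+1)\\
231&\fd_2(f_3,e_2+1)\\
312&\fd_2(f_2,e_3+1)\\
321&\fd_2(f_2,\min(f_3-2,e_3+1))+\fd_3(f_3,e_3+2)+\fd_2(\max(f_3,e_3+3),e_2+1)
\end{array}
\]
The same holds for two segments, with the rows $123$ and $213$.
\end{lemma}

\begin{proof}
Exchanging the ends of two linked segments undoes an inversion of $\lambda$.
Conversely, creating an inversion either reverses such an exchange or leaves the
multisegment unchanged. So the factors of $M(\lambda)$ are the ones stated.

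We show by induction on the number of letters that a product $M$ of at most three
non-empty segment representations is multiplicity free. Suppose the starts are
distinct, and let $y$ begin a word of a factor $\theta$. Removing an initial $y$
from $M$ by the Jacquet functor gives a single product of the same kind, so
$\theta$ occurs once. The case of distinct ends is symmetric. Otherwise, the
starts and ends can be matched in at most two ways. One of them is the
multisegment of $M$, and it occurs once. If the other occurs, it has no linked
pair, so that factor is itself a product of segment representations. It then has
the weakly increasing word as often as $M$ does, and so it occurs once.

The table is the output of the algorithm recalled above. The segments with the
largest end yield one-letter segments, until this end exceeds by one the end of a
segment with a smaller start. From then on, one longer segment is recorded for
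each value of $y$, as long as such a pair remains. A chain of three segments can
arise only for $321$, and does so for $f_3\le y\le e_3+2$.
\end{proof}

Assume $b\ge c$. For $j\ge-\frac12$, let $S_j$ be the sum of the summands $j$ and
$-j-1$ of \eqref{sI}; for $j=-\frac12$ this is a single summand. Its constituents
all have the same letters, and we say that they have \emph{level} $j$. The lowest
level $j_0$ is the least $j\in b+\mathbb Z$ with $j\ge\max(-\frac12,-c-1)$. It has
no positive letter, and each further level has one more positive letter than the
previous one.

In situation (I), let $p\ge q\ge r$ be the numbers $b,c,x$ in decreasing order.
Then $I$ is one of
\[
I_1=I(p,q,r),\qquad I_2=I(p,r,q),\qquad I_3=I(q,r,p).
\]
At level $j$ all three have the starts $(f_1,f_2,f_3)=(-p,-q,-r)$. The ends
$(e_1,e_2,e_3)$ are $(j,-j-1,-\alpha)$ for $j<\alpha$, and
$(\alpha,-\alpha,-\alpha-1)$ for $j=\alpha$. Write $Z_j(\lambda)$ for the
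corresponding $Z(\lambda)$. The two summands of level $j$ are the $M(\lambda)$ that
match the start $-x$ with the end $-\alpha$. By Lemma~\ref{three}, the
multiplicities of an admissible $Z_j(\lambda)$ in $(s(I_1),s(I_2),s(I_3))$ are
\begin{equation}\label{table}
\begin{array}{c|cccccc}
\lambda&123&132&213&231&312&321\\\hline
j<\alpha&(2,2,2)&(0,2,2)&(1,1,2)&(0,1,1)&(0,0,2)&(0,0,1)\\
j=\alpha&(2,2,2)&(2,1,1)&(1,1,2)&(0,1,1)&(1,1,0)&(0,1,0)
\end{array}
\end{equation}
except that the first row is halved when $j=-\frac12$.

We now explain how a term determines a factor. For a word $w$ with real letters,
let $h(w)$ be the following triple: the number of positive letters, the least sum
of a (possibly empty) prefix, and the length of the shortest prefix with that
sum. Order the triples lexicographically. For a representation, let $h$ be the
minimum over its words. A term $\theta$ of $\pi$ is \emph{leading} if
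$h(\theta)=h(\pi)$. Whenever we write a multisegment as $\fn+\ft$, the part $\fn$
consists of its segments with negative centre.

\begin{lemma}\label{lead}
\begin{itemize}
\item[(i)] The last two entries of $h(L(\fn+\ft))$ are the sum and the number of
the letters of $\fn$.
\item[(ii)] The leading terms of $L(\fn;\tau)$ are the $L(\fn+\ft)$ with $L(\ft)$ a
leading term of $\tau$, and the multiplicities agree.
\end{itemize}
\end{lemma}

\begin{proof}
Every non-empty suffix of a word of $L(\fn)$ has negative sum, and has more
negative than positive letters. Every prefix of a word of $L(\ft)$ has
non-negative sum. In a shuffle of two such words, the sum of a prefix is therefore
at least the sum of the letters of $\fn$. Equality requires the prefix to contain
the whole first word. So among these shuffles, $h$ is least exactly on the
concatenations. By Frobenius reciprocity, all of those belong to the
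subrepresentation $L(\fn+\ft)$ of $L(\fn)\times L(\ft)$. This proves (i), and shows
that every other factor of this product has larger $h$.

By (i) and Casselman's criterion, every term of $\tau$ has the form $L(\ft)$.
Negating a non-empty suffix of a word of $L(\fn)$ increases the number of positive
letters. By (W1), the words of $L(\fn)\rt\tau$ with least $h$ are thus the
concatenations of a word of $L(\fn)$ with a word of $\tau$ of least $h$. By
Frobenius reciprocity they all belong to $L(\fn;\tau)$, and (ii) follows.
\end{proof}

Let $\alpha>0$. For $0\le k\le\alpha$ with $\alpha-k\in\mathbb Z$, let
$\tau[k,\alpha]$ be the irreducible subrepresentation of $\zeta[k,\alpha]\rt\sigma$.
For $\alpha=\frac12$, let $\tau(\rho,\sigma)$ be the irreducible subrepresentation of
$\nu^{1/2}\rho\rt\zeta(\rho,\frac12;\sigma)$. They are unique because the words
$(k,\dots,\alpha)$ and $(\frac12,-\frac12)$ occur once in the respective induced
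representations. The next lemma shows in particular that they are tempered
whenever we use them.

\begin{lemma}\label{temp}
Let $\alpha>0$, and let $\pi$ be a factor of $I$ with a leading term $L(\fn+\ft)$.
Suppose that $L(\ft)$ is
\[
1,\qquad\rho,\qquad\zeta[k,\alpha]\ \ (0\le k\le\alpha),\qquad\text{or}\qquad
\delta[-\hf,\hf]\ \ (\alpha=\hf).
\]
Then $\pi=L(\fn;\tau)$, where $\tau$ is $\sigma$, $\rho\rt\sigma$, $\tau[k,\alpha]$ or
$\tau(\rho,\sigma)$, respectively. There is no other leading term of $\pi$. This
one occurs in $s(\pi)$ twice if $\tau=\rho\rt\sigma$, and once otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{lead}, $\pi=L(\fn;\tau)$ and $L(\ft)$ is a leading term of $\tau$.
This settles the first two cases. By \eqref{mu}, $\tau$ is a factor of some
$I'=I(b',c',x')$. In the third case, \eqref{sI} forces
$I'=\zeta[k,\alpha]\rt\sigma$, and all other terms of $I'$ have fewer positive
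letters. In the fourth case it forces
$I'=\nu^{1/2}\rho\rt\zeta(\rho,\frac12;\sigma)$, and all other words of $I'$ begin
with $-\frac12$. In both cases $\tau$ is as stated and $s(\tau)=L(\ft)$. Now apply
Lemma~\ref{lead}(ii).
\end{proof}

Two more lemmas will exclude most terms from being leading.

\begin{lemma}\label{unit}
Let $\pi'$ be irreducible with only negative letters, let $w$ be a word of $\pi'$,
and let $2k\in\mathbb Z_{\ge0}$. Every factor of $\zeta[-k,k]\rt\pi'$ has the word
$(-k,\dots,k)\,w$. Moreover, $I(k,k,x)$ has length at most two.
\end{lemma}

\begin{proof}
By Casselman's criterion, $\widehat{\pi'}$ is square-integrable. So
$\delta[-k,k]\rt\widehat{\pi'}$ is unitary, and each of its factors is a
subrepresentation. Apply Frobenius reciprocity and then the involution. For the
last claim, \eqref{sI} shows that only two words of $I(k,k,x)$, counted with
multiplicity, begin with $(-k,\dots,k)$.
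\end{proof}

\begin{lemma}\label{moves}
In each of the following cases, a factor of $I$ with a word $wu$ also has the word
$wu'$:
\[
\begin{array}{llll}
\textup{(i)}&\alpha\ge1,&u=(\alpha,-\alpha),&u'=(-\alpha,-\alpha);\\
\textup{(ii)}&\alpha=\hf,&u=(-\hf,-\hf,\hf),&u'=(-\hf,-\hf,-\hf);\\
\textup{(iii)}&\alpha\ne0,1,&u=(0,-1),&u'=(-1,0);\\
\textup{(iv)}&\alpha=2,&u=(0,-1,-2),&u'=(-1,-2,0).
\end{array}
\]
\end{lemma}

\begin{proof}
By \eqref{mu} and transitivity of Jacquet modules, we may assume that $w$ is
empty. Then $u$ determines $I$, by \eqref{sI}. In all four cases $\rho\rt\sigma$ is
irreducible. So, by (W3) and the Langlands classification, a weakly increasing
word of non-positive letters with at most one zero belongs to a unique
irreducible representation.

(i) Here $I=\nu^\alpha\rho\rt\zeta(\rho,\alpha;\sigma)$. Its words are $u$,
$(-\alpha,\alpha)$ and twice $u'$, and the first two lie in the same factor by (W2).
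If the claim fails, some irreducible $\pi'$ has no word other than $u'$. Then
$\zeta[1-\alpha,\alpha-1]\rt\pi'$ and $\zeta[-\alpha,\alpha]\rt\sigma$ have the same
weakly increasing non-positive word, so they have a common factor. By
Lemma~\ref{unit}, this factor has a word containing the letter $\alpha$. But
$\zeta[1-\alpha,\alpha-1]\rt\pi'$ has no such word.

(ii) Here $I=I(\frac12,\frac12,\frac12)$. Its terms are
$\nu^{-1/2}\rho\times\nu^{-1/2}\rho\times\nu^{-1/2}\rho$, which has $u'$ six times,
and two copies of $\zeta[-\frac12,\frac12]\times\nu^{-1/2}\rho$, each of which has
$u$ twice. Let $\pi'$ be the factor containing the first term. Let $\pi''$ be the
irreducible representation with the word $(-\frac12,-\frac12)$. It is a factor of
$\zeta[-\frac12,\frac12]\rt\sigma$, so it has that word at most twice, and it has
$(-\frac12,\frac12)$ by Lemma~\ref{unit}. Hence $\nu^{-1/2}\rho\otimes\pi''$ occurs
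at least three times in $\mu^*(\pi')$, and $\pi'$ has $u$ at least three times. So
$\pi'$ contains all three terms, and $I$ is irreducible.

(iii) Here $I=\zeta[-1,0]\rt\sigma$. Its words are $u$, $(0,1)$ and twice $u'$, and
the first two lie in the same factor by (W2). If the claim fails, the Aubert
involution gives an irreducible $\pi'$ whose only word is $(1,0)$. This word occurs
twice, since $\rho\rt\sigma$ is irreducible. Let $\rho$ be a representation of
$GL(d,F)$, and let $E$ be the Jacquet module of $\rho\rt\sigma$ for
$GL(d,F)\times G_m$. The Jacquet module of $\pi'$ for
$GL(d,F)\times GL(d,F)\times G_m$ is then $V=\nu\rho\otimes E$. Its Jacquet module
$U$ for $GL(2d,F)\times G_m$ is an extension of $\delta[0,1]\otimes\sigma$ by itself.

Let $\varpi$ be a uniformizer of $F$. The central element $\varpi1_{2d}$ acts on
$U$ as a scalar times $\exp N$, with $N$ nilpotent. Multiply the action of each
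$g\in GL(2d,F)$ by $\exp(-\operatorname{val}(\det g)N/2d)$. The resulting
representation $U'$ has the same factors as $U$ and has a central character, so it
is semisimple. Therefore $\operatorname{diag}(\varpi1_d,1_d)$ acts on $V$ as a
scalar times $\exp(N/2)$. But it acts on $\nu\rho\otimes E$ as a scalar. So $N$
vanishes on $V$, and $V$ is also the Jacquet module of $U'$. Hence $E$ is
semisimple. Frobenius reciprocity now gives
$\dim\operatorname{End}(\rho\rt\sigma)=2$, a contradiction.

(iv) Here $I=\zeta[-1,0]\rt\zeta(\rho,2;\sigma)$, which has $u$ once and also has
$u'$. Let $\pi'$ be a factor with the word $u'$. It is a factor of $\rho\rt\pi''$
for some irreducible $\pi''$, and $\pi''$ has the word $(-1,-2)$ by (W1). By
Lemmas~\ref{single} and~\ref{unit}, $\pi'$ has the word $u$. It is therefore the
only factor that has $u$.
\end{proof}

\begin{proposition}\label{excl}
Let $\theta$ be a leading term of a factor of $I$.
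\begin{itemize}
\item[(i)] The level of $\theta$ is $j_0$ or $\alpha$. In situation \textup{(II)} it
is $j_0$.
\item[(ii)] Suppose $\theta=Z_\alpha(\lambda)$ with $\alpha>j_0$. Then
$\lambda\ne123$. If $\alpha\ge1$, then $\lambda\in\{132,312,321\}$.
\item[(iii)] Suppose $\theta$ has level $0$ and $\alpha\ne0,1$. Then its Langlands
multisegment does not contain $[-1,0]$. If $\alpha=2$, it does not contain $[-2,0]$
either.
\end{itemize}
\end{proposition}

\begin{proof}
In each excluded case we find a word of the factor whose $h$ is less than
$h(\theta)$.

(i) In a word of level $j>j_0$, the letter $j$ is positive. Every letter to its
right is at most $-j-1$ or lies in $[-x,-\alpha]$. If $j\ne\alpha$, each of these is
at most $j-2$. By (W2), we may move $j$ to the end and replace it by $-j$.

(ii) For $\lambda\in\{123,213,231\}$, the segment ending in $-\alpha$ properly
contains the one ending in $-\alpha-1$. So $\theta$ has the word that lists the
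segments with ends $\alpha$, $-\alpha-1$, $-\alpha$ in this order. If $\alpha\ge1$,
move $\alpha$ to the penultimate place and apply Lemma~\ref{moves}(i). If
$\alpha=\frac12$ and $\lambda=123$, then $\theta=M(123)$ has a word ending in
$(-\frac12,-\frac12,\frac12)$, and Lemma~\ref{moves}(ii) applies.

(iii) Otherwise $\theta$ has a word ending in $(0,-1)$, or in $(0,-1,-2)$ with
$\alpha=2$. Lemma~\ref{moves} gives a word with the same letters that ends in $0$.
Its $h$ is less than $h(\theta)$ by Lemma~\ref{lead}(i), because all Langlands
segments of $\theta$ have negative centre.
\end{proof}

To state the results, we write $\Lambda(\fm;\tau)$ for $L(\fm+\fm';\tau)$, where
$\fm'$ is the unique sum of negative one-letter segments that gives this
representation the cuspidal support of $I$. Thus the letters of $\fm$, $\fm'$ and
$\tau$ together have the same absolute values as those of $[-b,c]$ and
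$[-x,-\alpha]$.

\section{Case $\beta=0$ or $a-\beta\notin\mathbb Z$}

This is situation (II). So $(\rho,\alpha)$ stands for $(\rho_0,\beta)$, and
$I=\zeta[-b,c]\rt\sigma$.

\begin{proposition}\label{zero}
The representation $I$ reduces if and only if $\alpha=0$ and $c$ is a non-negative
integer. In that case write $\rho\rt\sigma=\tau_1\oplus\tau_{-1}$. Then
\[
I=\Lambda(0;\tau_1)+\Lambda(0;\tau_{-1})+\Lambda(\fd_2(-c,0);\sigma),
\]
where the last summand is omitted if $b=c$.
\end{proposition}

\begin{proof}
Every factor has a leading term in $S_{j_0}$. If $c\notin\mathbb Z_{\ge0}$, then
$S_{j_0}$ is $\zeta[-b,c]$ or $\zeta[-b,-\frac12]\times\zeta[-c,-\frac12]$. Both are
irreducible, so $I$ is irreducible.

Let $c\in\mathbb Z_{\ge0}$. Then $S_0=2\theta+\theta'$, where
\[
\theta=\zeta[-c,-1]\times\zeta[-b,0],\qquad\theta'=Z([-c,0]+[-b,-1]),
\]
and $\theta'$ is omitted if $b=c$. All Langlands segments of $\theta$ have one
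letter, and the longer ones of $\theta'$ are $\fd_2(-c,0)$. If $\alpha\ne0$, then
$\alpha\notin\mathbb Z$, so $\theta'$ is not leading by
Proposition~\ref{excl}(iii). By Lemma~\ref{temp}, each factor then contains
$\theta$ twice, and $I$ is irreducible.

Let $\alpha=0$. Since $h(\theta)<h(\theta')$, Lemma~\ref{lead} shows that exactly two
factors, counted with multiplicity, have the leading term $\theta$. Each is
$\Lambda(0;\tau_1)$ or $\Lambda(0;\tau_{-1})$. The only other possible factor is
$\Lambda(\fd_2(-c,0);\sigma)$, which occurs at most once and only if $b>c$.

Put $\eta=\zeta[-c,-1]\times\zeta[-b,-1]$. By \eqref{mu}, $\mu^*(I)$ contains
$\eta\otimes\tau_i$ for both $i=\pm1$. A factor that accounts for
$\eta\otimes\tau_i$ has a word of level $0$ ending in $0$, so its leading term is
$\theta$. By \eqref{tadic}, $\eta\otimes\tau_i$ does not occur in
$\mu^*(\eta\rt\tau_{-i})$. So that factor is $\Lambda(0;\tau_i)$.

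Finally let $b>c$. The representation $J=\zeta[-c,b]\rt\sigma$ has the same factors
as $I$. It has a unique irreducible subrepresentation, because $\zeta[-c,b]$ occurs
once in $s(J)$. By the first paragraph $\zeta[1,b]\rt\sigma$ is irreducible, so
\[
J\hookrightarrow\zeta[-c,0]\times\zeta[1,b]\rt\sigma
\cong\zeta[-c,0]\times\zeta[-b,-1]\rt\sigma .
\]
The right side has the subrepresentation $\theta'\rt\sigma$, with quotient
$\theta\rt\sigma\hookrightarrow(\eta\rt\tau_1)\oplus(\eta\rt\tau_{-1})$. If $J$ met
$\theta'\rt\sigma$ trivially, it would embed in one of these two summands. This is
impossible, as $\mu^*(J)$ contains both $\eta\otimes\tau_1$ and
$\eta\otimes\tau_{-1}$. So $J$ contains the unique irreducible subrepresentation
of $\theta'\rt\sigma$, which is $\Lambda(\fd_2(-c,0);\sigma)$.
\end{proof}

\section{Case $a\ge1$}

In this section and the next we are in situation (I).

\begin{proposition}\label{large}
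Let $a\ge1$. Then $I=\Lambda(0;\sigma)+\pi$, where
\[
\pi=\begin{cases}
\Lambda(\fd_2(-b,1-\alpha);\sigma)&\text{if }a\le\alpha-1\le b<x,\\
\Lambda(\fd_2(-x,1-a);\sigma)&\text{if }\alpha<a\le x+1\text{ and }x<b,\\
\Lambda(\fd_2(-x,-\alpha);\tau[a,\alpha])&\text{if }a\le\alpha\text{ and }x<b,\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Here $S_{j_0}=\zeta[-b,-a]\times\zeta[-x,-\alpha]$ has only negative letters. So each
of its constituents is leading in the factor that contains it. By
Lemmas~\ref{three} and~\ref{temp}, this gives $\Lambda(0;\sigma)$, and a second
factor exactly when the two segments are linked. These are the first two cases.

Any other factor has a leading term of level $\alpha>j_0$, which requires
$1\le a\le\alpha$. Since $f_3=a\ge1$, admissibility forces $\lambda_3=1$. By
Proposition~\ref{excl}(ii), the term is $D=Z_\alpha(321)$. By \eqref{table}, $D$
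occurs in $s(I)$ exactly when $x<b$. It then occurs once, and it does not occur in
$s(I_3)$, where $I_3=I(x,c,b)$.

In this case $S_{j_0}$ is irreducible, so $\Lambda(0;\sigma)$ is the only factor found
so far. It is also a factor of $I_3$, which has the same weakly increasing
negative word. So $D$ is not a term of $\Lambda(0;\sigma)$, and it is the leading
term of exactly one more factor. Lemmas~\ref{three} and~\ref{temp} identify that
factor as the one in the third case.
\end{proof}

\section{Case $a\le\frac12$}

Now $c\ge-\frac12$. If $\alpha\in\mathbb Z$, then $j_0=0$, and we put
$\tau^{(1)}=\rho\rt\sigma$ and $\tau^{(2)}=\tau[0,\alpha]$. Otherwise $j_0=-\frac12$,
and we put $\tau^{(1)}=\sigma$ and $\tau^{(2)}=\tau[\frac12,\alpha]$. Define
\begin{gather*}
\Pi=\Lambda(0;\tau^{(1)}),\qquad P(u)=\Lambda(\fd_2(-u,-\alpha);\tau^{(2)}),\\
Q(u)=\begin{cases}
\Lambda(\fd_2(-u,1-\alpha);\tau^{(1)})&\text{if }\alpha\ge\frac32,\\
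\Lambda(\fd_2(-u,0);\sigma)&\text{if }\alpha=1,\\
\Lambda(\fd_2(-u,-\frac12);\tau(\rho,\sigma))&\text{if }\alpha=\frac12,
\end{cases}\\
R(u,v)=\Lambda(\fd_2(-u,-v-2)+\fd_3(-v,1-\alpha);\tau).
\end{gather*}
In the last formula, $\tau$ is $\tau^{(2)}$, $\tau[1,1]$ or $\sigma$ according as
$\alpha\ge\frac32$, $\alpha=1$ or $\alpha=\frac12$.

\begin{proposition}\label{small}
Let $a\le\frac12$ and $c=-a$. The representation $I$ is multiplicity free, and its
factors are the following.
\[
\begin{array}{l|l}
\text{factor}&\text{present when}\\\hline
\Pi&\text{always}\\
P(x)&x<b\\
P(c)&x<c<b\\
Q(b)&\alpha-1\le b<x\ \text{ and }\ c>-\alpha\\
Q(c)&\alpha-1\le c<\min(b,x)\\
R(x,c)&\alpha-1\le c<x<b
\end{array}
\]
In particular, $I$ is irreducible if and only if $b<\alpha-1$, or $b=c=x$, or $b=x$
and $c<\alpha-1$.
\end{proposition}

\begin{proof}
We decompose $I_1$, $I_2$ and $I_3$ together.

\emph{Step 1: there are at most six leading terms.} Apply
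Proposition~\ref{excl}. At level $j_0$, the admissible $\lambda$ lie in $\{123\}$
if $\alpha=\frac12$, in $\{123,213,231\}$ if $\alpha=1$, and in $\{123,132,312\}$ if
$\alpha\ge\frac32$ is not an integer. If $\alpha\ge2$ is an integer, then
Lemma~\ref{three} and Proposition~\ref{excl}(iii) exclude $213$, $231$ and $321$.
At level $\alpha$ there remain $132$, $312$ and $321$, together with $213$ and
$231$ if $\alpha=\frac12$. So every leading term is one of the following six.
Where two entries are separated by a slash, the first is for $\alpha\ge\frac32$
and the second is for $\alpha\le1$.
\[
\begin{array}{l|l|l|l|l}
X&\text{admissible if and only if}&\pi_X&n_X&m_X\\\hline
A=Z_{j_0}(123)&r\ge\alpha-1&\Pi&(1,1,1)&(1,1,1)\\
B=Z_\alpha(132)&q>r\ge\alpha-1&P(r)&(2,1,1)&(1,0,0)\\
C=Z_\alpha(312)&p>q,\ r\ge\alpha-1&P(q)&(1,1,0)&(1,1,0)\\
B'=Z_{j_0}(312)\,/\,Z_{1-\alpha}(213)&p>q,\ r>-\alpha&Q(q)&
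(0,0,1)/(1,1,2)&(0,0,1)\\
C'=Z_{j_0}(132)\,/\,Z_{1-\alpha}(231)&q>r,\ q\ge\alpha-1&Q(r)&(0,1,1)&(0,1,1)\\
D=Z_\alpha(321)&p>q>r,\ q\ge\alpha-1&R(q,r)&(0,1,0)&(0,1,0)
\end{array}
\]
In the last row, $R(q,r)$ is replaced by $P(q)$ if $r<\alpha-1$. From now on we
discard the rows that are not admissible.

By Lemmas~\ref{three} and~\ref{temp}, a factor with leading term $X$ is the
representation $\pi_X$ in the table, and it has no other leading term. The vector
$n_X$ is the multiplicity vector of $X$ from \eqref{table}, divided by two when the
tempered part of $\pi_X$ is $\rho\rt\sigma$. Let $m_X$ be the vector of
multiplicities of $\pi_X$ in $(I_1,I_2,I_3)$. We must show that it has the value
in the last column.

\emph{Step 2: a triangular system.} By Lemma~\ref{lead}(i),
\[
\begin{array}{ll}
h(A)=h(B')=h(C')<h(B)=h(C)=h(D)&\text{if }\alpha\ge\frac32,\\
h(A)<h(B')=h(C')<h(B)=h(C)<h(D)&\text{if }\alpha=1,\\
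h(A)<h(B)=h(C)<h(B')=h(C')<h(D)&\text{if }\alpha=\frac12.
\end{array}
\]
Counting the occurrences of $X$ factor by factor gives
\begin{equation}\label{system}
n_X=m_X+\sum_{h(Y)<h(X)}\gamma_{XY}\,m_Y,\qquad\gamma_{XY}\ge0.
\end{equation}
The scalar $\gamma_{XY}$ depends only on $X$ and $\pi_Y$, so it is the same in all
three coordinates. We solve \eqref{system} by induction on $h(X)$.

Let $X$ be $A$, $C$, $C'$ or $D$, or let $X=B'$ with $\alpha\ge\frac32$. The table
shows that each $m_Y$ in the sum is non-zero in a coordinate where $n_X$ vanishes.
So every $\gamma_{XY}$ is zero, and $m_X=n_X$.

Let $X=B$. In both $A$ and $B$, the segment starting at $-p$ can be placed first.
So $\pi_A$ and $\pi_B$ have words beginning with $(-p,\dots,-q-1)$. By \eqref{mu},
the part of $\mu^*(I_1)$ with these initial letters is
$\zeta[-p,-q-1]\otimes I(q,q,r)$. It has length at most two by Lemma~\ref{unit}.
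Since $\pi_A$ occurs in $I_1$, the first coordinate of $m_B$ is at most $1$. The
first coordinate of \eqref{system} now gives $\gamma_{BA}\ge1$, and the second
gives $\gamma_{BA}\le1$. Hence $m_B=(1,0,0)$.

Let $X=B'$ with $\alpha\le1$, so that $p>q$ and $r\ge0$. The same argument applies
to $I_3$ and the prefix $(-q,\dots,-r-1)$, which leaves $I(r,r,p)$. It shows that
the third coordinate of $m_{B'}$ is at most $1$. Hence $\gamma_{B'A}=1$ and
$m_{B'}=(0,0,1)$.

\emph{Step 3: conclusion.} Omitting the summands that are not admissible, we have
proved
\[
I_1=\pi_A+\pi_B+\pi_C,\qquad I_2=\pi_A+\pi_C+\pi_{C'}+\pi_D,\qquad
I_3=\pi_A+\pi_{B'}+\pi_{C'}.
\]
The summands are distinct, since their leading terms are. We have $I=I_1$ if
$x\le c$, $I=I_2$ if $c\le x\le b$, and $I=I_3$ if $b\le x$. For $c\ge\alpha-1$,
substituting the values of $p,q,r$ gives the stated list. For $c<\alpha-1$, the
rows $A,B,C$ disappear, $\pi_{C'}=Q(c)=\Pi$, and $\pi_D=P(q)$. If also
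$b<\alpha-1$, then only $\pi_{B'}=Q(b)=\Pi$ remains. This is again the stated list.
\end{proof}

Theorem~\ref{main} is now proved for symplectic and odd orthogonal groups.

\begin{remark}
In the numbering of the preprint version of \cite{KLM}, Proposition~\ref{zero}
gives Propositions 3.1--3.2, Proposition~\ref{large} gives 4.1--4.4, and
Proposition~\ref{small} gives 5.1--5.9 and 6.1--6.6. The statements for
$\rho_0\not\cong\rho$ are the case $x=\alpha-1$, combined with
Lemma~\ref{reduce}(i). The proof of Lemma~\ref{temp} shows that $\tau[k,\alpha]$ and
$\tau(\rho,\sigma)$ have one word each. This identifies them with the
representations called $\sigma_{sp}$, $\tau^{(2)}$ and $\tau(\rho,\sigma)$ in those
statements. The lists agree up to misprints. For example, in Proposition~5.9 the
cuspidal support allows $\nu^{-\beta}\rho_0$ only once alongside $\tau^{(2)}$.
\end{remark}

\section{The odd $GSpin$ case}

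Let $G_n=GSpin(2n+1,F)$. Its standard Levi subgroups are products of general
linear groups and a smaller group $G_m$, whose centre is that of $G_n$. After a
twist by a character, we may assume that the central character $\omega_\sigma$ is
unitary. Every representation of a group $G_n$ considered above then has central
character $\omega_\sigma$.

Replace the contragredient of a representation $\theta$ of a general linear group
by $\widetilde\theta\otimes(\omega_\sigma\circ\det)$ throughout, and read
``self-contragredient'' accordingly. This operation describes the action of the
sign changes in the Weyl group, and it still sends the letter $y$ to $-y$. With
this convention, formula \eqref{tadic}, Casselman's criterion and the Langlands
classification have the form stated in Section~2 (see \cite{K}). The results of
\cite{Au,W} hold for all connected reductive groups. In the proof of
Lemma~\ref{moves}(iii), the centre of $G_m$ acts on $U$ by $\omega_\sigma$, so $U'$
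again has a central character. Nothing else about $G_n$ was used, so
Sections~2--5 prove Theorem~\ref{main} for these groups as well.

\end{document}
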